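\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\let\emptyset=\varnothing

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\title[A short proof of the infinite orientation theorem]{A short proof of the Nash-Williams orientation theorem for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Nash-Williams from 1960, finite $2k$-edge-connected graphs have $k$-arc-connected orientations. Assem, Koloschin and Pitz extended this to locally finite graphs with countably many ends, and Assem, Mahmoud and Miraftab recently extended it to all graphs.

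We give a short, elementary proof of both extensions. It needs no lifting theorems, odd-vertex pairings or ends, and it does not assume the finite theorem.
\end{abstract}

\maketitle

\section{Introduction}

We allow multiple edges, and $k$ always denotes a positive integer. A \emph{cut} of a graph $G=(V,E)$ is the set $\delta(X)$ of edges between $X$ and $V\setminus X$, where $\emptyset\neq X\subsetneq V$. The graph is \emph{$2k$-edge-connected} if all its cuts have at least $2k$ edges. An orientation is \emph{$k$-arc-connected} if it has $k$ arc-disjoint directed $x$--$y$ paths for all distinct vertices $x,y$. By Menger's theorem, this holds if and only if at least $k$ arcs leave every set $\emptyset\neq X\subsetneq V$. (As $k$ is finite, the usual augmenting path proof covers infinite digraphs.)

\begin{thm}[Nash-Williams \cite{NW}]\label{thm_NW}
For finite graphs, $2k$-edge-connectivity is equivalent to the existence of a $k$-arc-connected orientation.
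\end{thm}

Whether finiteness can be dropped was a long-standing problem. Egyed \cite{Egyed} had settled the case $k=1$ in 1941, but the first bound for general $k$ came only in 2016, when Thomassen \cite{Thomassen} showed that edge-connectivity $8k$ is enough. Assem \cite{Assem} obtained $4k$ for one-ended locally finite graphs. Assem, Koloschin and Pitz \cite[Theorem~6.1]{AKP} then reached $2k$ for locally finite graphs with countably many ends, by combining boundary-linked decompositions, a structure theorem for lifting graphs, immersions, and Nash-Williams's odd-vertex pairing theorem. Subsequently, Assem and Richter \cite{AR} proved the bound $2k+1$ for all graphs, and Aurichi, Magalh\~aes J\'unior and Pinto \cite{AMP} the bound $2k$ for graphs with countably many edge-ends.

In November 2026, Assem, Mahmoud and Miraftab \cite{AMM} solved the problem in full, together with its stronger version for well-balanced orientations, which we do not treat here. They organise a countable graph into a tree of $2$-edge-connected pieces with finite cores. Compactness and a theorem of Kir\'aly and Szigeti \cite[Theorem~8]{KS}, which again rests on odd-vertex pairings, give an orientation that is good on the finite cuts and strongly connected on every core. For the infinite cuts, they use the tree to construct a cover by directed cycles and apply a counting argument of Thomassen.

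This note gives a simpler proof of the theorem of Assem, Koloschin and Pitz, which works for every countable graph (see Section~\ref{sec_main}). From \cite{AMM} we take the plan of making edge-disjoint finite subgraphs strongly connected while treating the finite cuts by compactness. We simplify both of its parts. First, only bonds need to be checked. The finite subgraphs can then be chosen greedily, and the tree, the cycle cover and the counting argument disappear. Second, once these subgraphs are split into ears, it is enough to direct each ear one way or the other. This can be arranged by a short rounding argument, which replaces both the Kir\'aly--Szigeti theorem and the pairing theorem behind it. The only results we use without proof are Menger's theorem and compactness.

\section{Trails across infinite bonds}\label{sec_bonds}

Finite cuts alone do not decide whether an orientation is $k$-arc-connected. In the one-way infinite ladder, direct the lower rail towards its start, the upper rail away from its start, and all rungs upwards. Every finite cut is crossed in both directions, yet no arc leaves the upper rail. The aim of this section is to rule out such behaviour in advance.

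A cut $\delta(X)$ is a \emph{bond} if $G[X]$ and $G-X$ are both connected. A graph, connected or not, is \emph{bridgeless} if each of its edges lies on a cycle; two parallel edges count as a cycle. A \emph{trail} is a finite walk, open or closed, without repeated edges. It is oriented \emph{consistently} if its edges all point along the walk or all point against it. A graph is \emph{countable} if it has countably many vertices and edges.

\begin{thm}\label{thm_trails}
Every countable graph $G$ has a set $\mathcal W$ of edge-disjoint trails with the following property: if an orientation of $G$ is consistent on each trail in $\mathcal W$, then every infinite bond has infinitely many arcs in each direction.
\end{thm}

The trails will be the ears of the subgraphs provided by the next lemma.

\begin{lemma}\label{lem_bridgeless}
For every finite set $F$ of edges of a graph $G$, there is a finite bridgeless subgraph $K\subseteq G-F$ such that every infinite bond of $G$ that meets $F$ also meets $E(K)$.
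\end{lemma}

\begin{proof}
Let $S$ be the set of endvertices of the edges in $F$. For any two vertices $a,b\in S$ in the same component of $G-F$, fix an $a$--$b$ path $P_{ab}$ in $G-F$. Let $T$ be the finite set of edges on these paths. For each edge of $T$ that lies on a cycle of $G-F$, choose one such cycle, and let $K$ be the union of the chosen cycles.

Let $\delta(X)$ be an infinite bond that meets $F$, and pick $e\in\delta(X)\setminus(F\cup T)$. Both sides of the bond are connected and meet $S$. So from each endvertex of $e$ we can take a shortest path to $S$ within its own side, and these two paths use no edge of $F$. Together with $e$ they form a path $Q$ in $G-F$ from some $a\in S\cap X$ to some $b\in S\setminus X$, whose only edge in $\delta(X)$ is $e$.

The path $P_{ab}$ also has an edge $e'$ in $\delta(X)$, and $e'\neq e$ because $e\notin T$. Thus $e'$ occurs exactly once in the closed walk formed by $P_{ab}$ and $Q$, so it lies on a cycle of $G-F$. Hence $e'\in E(K)$.
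\end{proof}

We also need the familiar ear argument for Robbins's theorem \cite{Robbins}.

\begin{lemma}\label{lem_ears}
The edges of a finite bridgeless graph can be partitioned into trails, called \emph{ears}, such that every orientation that is consistent on each ear makes all components strongly connected.
\end{lemma}

\begin{proof}
Build each component from a single vertex. While it has unused edges, choose one at a vertex already reached, and follow a cycle through this edge until it first returns to a vertex already reached. This trail consists of unused edges and is the next ear. Adding it in either direction preserves strong connectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_trails}]
We may assume that $G$ has infinitely many edges, say $e_1,e_2,\ldots$. For $n=1,2,\ldots$ in turn, let $K_n$ be given by Lemma~\ref{lem_bridgeless} for
\[
F=\{e_1,\ldots,e_n\}\cup E(K_1)\cup\cdots\cup E(K_{n-1}).
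\]
The graphs $K_n$ are edge-disjoint. Split each into ears by Lemma~\ref{lem_ears}, and let $\mathcal W$ be the set of all these ears. An infinite bond containing $e_m$ has an edge in $K_n$ for every $n\geq m$. If the ears are oriented consistently, this edge lies on a directed cycle in $K_n$, and that cycle crosses the bond in both directions.
\end{proof}

\section{Orienting trails consistently}\label{sec_orient}

We now show that asking for edge-disjoint trails to be oriented consistently costs nothing on the finite cuts. For finite graphs this is a consequence of known results, such as the pairing theorem (compare \cite[Theorem~8]{KS}), but we give a direct proof. Starting with half of each edge in each direction is the idea of Frank's derivation of Theorem~\ref{thm_NW} from submodular flows, see \cite{Frank}. The integrality we verify is a special case of the theorem of Edmonds and Giles \cite{EG}.

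\begin{prop}\label{prop_finite}
Let the edges of a finite $2k$-edge-connected graph $G=(V,E)$ be partitioned into a set $\mathcal W$ of trails. Then $G$ has a $k$-arc-connected orientation that is consistent on each trail in $\mathcal W$.
\end{prop}

\begin{proof}
Let the trail $W\in\mathcal W$ run from $s_W$ to $t_W$. Given $z\in[0,1]^{\mathcal W}$, replace each edge of $W$ by an arc of weight $z_W$ along $W$ and an arc of weight $1-z_W$ against $W$. Write $f_z(X)$ for the total weight of the arcs leaving $X\subseteq V$, and call $z$ \emph{feasible} if $f_z(X)\geq k$ whenever $\emptyset\neq X\subsetneq V$. The feasible vectors form a polytope, which contains $(\frac12,\ldots,\frac12)$ because $G$ is $2k$-edge-connected. Let $z$ be an extreme point of this polytope. It suffices to show that $z\in\{0,1\}^{\mathcal W}$, since the arcs of weight $1$ then form the desired orientation.

A trail $W$ that leaves $X$ exactly $p$ times and enters it exactly $q$ times contributes $q+(p-q)z_W$ to $f_z(X)$. Exits and entries alternate, so
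\begin{equation}\label{eq_net}
f_z(X)=f_0(X)+b_z(X),\qquad\text{where}\quad
b_z(X):=\sum_{W\colon s_W\in X}z_W-\sum_{W\colon t_W\in X}z_W.
\end{equation}
Here $f_0(X)$ is an integer, $b_z$ is additive on disjoint sets, and $b_z(V)=0$. Call $X$ \emph{tight} if $f_z(X)=k$; in this case $b_z(X)$ is an integer. Partition $V$ into \emph{classes}, putting two vertices in the same class if they lie in the same tight sets.

\begin{clm}\label{clm_integer}
For every class $A$, the number $b_z(A)$ is an integer.
\end{clm}

To see this, fix $v\in A$, and let $X_1,\ldots,X_r$ be the inclusion-minimal sets among the tight sets containing $v$. For $i\neq j$, counting arc by arc gives
\[
f_z(X_i\cap X_j)+f_z(X_i\cup X_j)\leq f_z(X_i)+f_z(X_j)=2k.
\]
So $X_i\cup X_j=V$, as otherwise $X_i\cap X_j$ would be a smaller tight set containing $v$. In other words, the sets $V\setminus X_i$ are disjoint. The intersection $I(v)$ of all tight sets containing $v$ (which is $V$ if there are none) therefore satisfies
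\[
b_z(I(v))=-\sum_{i=1}^r b_z(V\setminus X_i)=\sum_{i=1}^r b_z(X_i)\in\mathbb Z.
\]
Now $I(v)\setminus A$ is a union of classes, and each of its vertices $u$ has $I(u)\subseteq I(v)\setminus\{v\}$. The claim follows by induction on $|I(v)|$.

Suppose that $z\notin\{0,1\}^{\mathcal W}$. Form an auxiliary graph on the classes, with loops allowed, that has an edge from the class of $s_W$ to the class of $t_W$ for each $W$ with $0<z_W<1$. By Claim~\ref{clm_integer} it has no vertex of degree $1$, so it contains a cycle, possibly a loop. Go around this cycle, adding $\varepsilon$ to $z_W$ on edges traversed forwards and subtracting $\varepsilon$ on edges traversed backwards. This leaves $b_z$ unchanged on every class, so by \eqref{eq_net} all tight sets stay tight. All other affected inequalities were strict. Hence the new vector is feasible for all sufficiently small $\varepsilon$ of either sign, contradicting the choice of $z$ as an extreme point.
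\end{proof}

\begin{thm}\label{thm_finitecuts}
Let $\mathcal W$ be a set of edge-disjoint trails in a $2k$-edge-connected graph~$G$. Then $G$ has an orientation, consistent on each trail in $\mathcal W$, in which every finite cut has at least $k$ arcs in each direction.
\end{thm}

\begin{proof}
After adding trails of length one, we may assume that $\mathcal W$ covers all edges. The choices of a direction for each trail form the compact space $\{0,1\}^{\mathcal W}$. For a finite cut $\delta(X)$, the condition that at least $k$ arcs leave $X$ depends on finitely many coordinates and so is closed. It therefore suffices to satisfy this condition for finitely many such sets $X_1,\ldots,X_n$ at a time.

Identify any two vertices that lie in exactly the same sets $X_i$, and delete all loops. The resulting graph $G'$ is finite, with edge set $\bigcup_i\delta(X_i)$. It is $2k$-edge-connected because its cuts are cuts of $G$. Each trail in $\mathcal W$ either loses all its edges or becomes a trail of $G'$. Direct the former trails arbitrarily and the latter according to Proposition~\ref{prop_finite}. Then at least $k$ arcs leave each $X_i$.
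\end{proof}

\section{The orientation theorem}\label{sec_main}

It remains to combine Theorems~\ref{thm_trails} and~\ref{thm_finitecuts}. Both conditions in the next theorem force the graph to be connected, and connected locally finite graphs are countable. So the theorem contains \cite[Theorem~6.1]{AKP}, with no assumption on the number of ends.

\begin{thm}\label{thm_main}
A countable graph has a $k$-arc-connected orientation if and only if it is $2k$-edge-connected.
\end{thm}

\begin{proof}
A $k$-arc-connected orientation has at least $k$ arcs in each direction across every cut, so the condition is necessary.

Conversely, let $G=(V,E)$ be countable and $2k$-edge-connected. Take the trails $\mathcal W$ from Theorem~\ref{thm_trails}, and orient $G$ by applying Theorem~\ref{thm_finitecuts} to them. Then every bond, finite or infinite, has at least $k$ arcs in each direction.

Given $\emptyset\neq X\subsetneq V$, let $C$ be the vertex set of a component of $G[X]$, and let $Y$ be the vertex set of a component of $G-C$. Every component of $G-C$ has a neighbour in $C$, so $G-Y$ is connected and $\delta(Y)$ is a bond. Hence at least $k$ arcs enter $Y$. These arcs leave $C$, and therefore leave $X$. By Menger's theorem, the orientation is $k$-arc-connected.
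\end{proof}

Although it is not needed for locally finite graphs, we close with Thomassen's reduction \cite[\S8]{Thomassen}, which removes the countability assumption.

\begin{cor}[Assem, Mahmoud and Miraftab \cite{AMM}]
Theorem~\ref{thm_main} holds for graphs of any cardinality.
\end{cor}

\begin{proof}
Let $G$ be $2k$-edge-connected. By Zorn's lemma, starting from a single vertex, $G$ has a maximal $k$-arc-connected oriented subgraph $D$. If $D$ is spanning, orient the other edges arbitrarily. Otherwise, contract $V(D)$ to a vertex $r$; the graph remains $2k$-edge-connected. Starting from $r$ and one other vertex, repeatedly add $2k$ edge-disjoint paths between every two vertices obtained so far. The union is a countable $2k$-edge-connected subgraph $H$, which we orient by Theorem~\ref{thm_main}. Add the corresponding arcs, with their endvertices in $G$, to $D$. Each cut of the enlarged digraph either separates two vertices of $D$ or is a cut of $H$, so it has at least $k$ arcs in each direction. This contradicts the maximality of $D$.
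\end{proof}

\begin{thebibliography}{99}

\bibitem{Assem}
A.~Assem, \emph{Towards Nash-Williams orientation conjecture for infinite graphs}, arXiv:2306.10631 (2023).

\bibitem{AKP}
A.~Assem, M.~Koloschin and M.~Pitz, \emph{The Nash-Williams orientation theorem for graphs with countably many ends}, arXiv preprint (October 2023).

\bibitem{AMM}
A.~Assem, M.~A.~Mahmoud and B.~Miraftab, \emph{Nash-Williams' orientation theorems for infinite graphs}, arXiv:2611.33366 (2026).

\bibitem{AR}
A.~Assem and R.~B.~Richter, \emph{Edge-disjoint linkage in infinite graphs}, arXiv:2504.00940 (2025).

\bibitem{AMP}
L.~Aurichi, P.~Magalh\~aes J\'unior and G.~E.~Pinto, \emph{On orientations preserving edge-connectivity in infinite graphs}, arXiv:2510.06449 (2025).

\bibitem{EG}
J.~Edmonds and R.~Giles, \emph{A min-max relation for submodular functions on graphs}, Annals of Discrete Mathematics \textbf{1} (1977), 185--204.

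\bibitem{Egyed}
L.~Egyed, \emph{Ueber die wohlgerichteten unendlichen Graphen}, Math. phys. Lapok \textbf{48} (1941), 505--509.

\bibitem{Frank}
A.~Frank, \emph{Connections in combinatorial optimization}, Oxford University Press, 2011.

\bibitem{KS}
Z.~Kir\'aly and Z.~Szigeti, \emph{Simultaneous well-balanced orientations of graphs}, Journal of Combinatorial Theory, Series B \textbf{96} (2006), 684--692.

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams, \emph{On orientations, connectivity and odd-vertex-pairings in finite graphs}, Canadian Journal of Mathematics \textbf{12} (1960), 555--567.

\bibitem{Robbins}
H.~E.~Robbins, \emph{A theorem on graphs, with an application to a problem of traffic control}, American Mathematical Monthly \textbf{46} (1939), 281--283.

\bibitem{Thomassen}
C.~Thomassen, \emph{Orientations of infinite graphs with prescribed edge-connectivity}, Combinatorica \textbf{36} (2016), 601--621.

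\end{thebibliography}

\end{document}
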